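\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\title{Isolated points and gaps in the Markoff--Lagrange spectrum of one-sided shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\begin{abstract}
For orders defined by cylinders, Kaneko and Steiner determined the set of words that are maximal in their shift orbits up to its smallest accumulation point.
We describe the whole set, over any finite alphabet.
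Its accumulation points form a Cantor set, and the isolated points in every gap obey the same type of recursion.
We characterize the words that occur as upper ends of gaps and the order types that occur, and we compute the Hausdorff dimension of all initial segments.
We also show that the smallest accumulation point gives a transcendental number in every algebraic base, unless it is eventually periodic.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a finite alphabet with at least two letters and $T$ the shift on the set $A^\infty$ of infinite words; two words that first differ in their $n$-th letter have distance~$2^{-n}$.
A total order $\le$ on $A^\infty$ is a \emph{cylinder order} if, for each finite word $w \in A^*$, the set $[w]$ of words starting with $w$ is an interval.
Such an order is specified by choosing, independently for each~$w$, an order on the cylinders $[wa]$, $a \in A$, which we call the \emph{order at~$w$}.
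We are concerned with the closed set of \emph{sup-words}
\[
\cM_\le := \{\ba \in A^\infty \,:\, T^n\ba \le \ba \ \mbox{for all}\ n \ge 0\}
\]
and with the set $\cK_\le$ of its accumulation points.
Depending on the order, sup-words describe $\beta$-expansions \cite{Parry}, $(-\beta)$-expansions \cite{IS} or kneading sequences \cite{MT}.
Kaneko and Steiner \cite{KS} showed that $\cM_\le$ is a one-sided analogue of both the Markoff and the Lagrange spectrum.
Their main theorem \cite[Theorem~3]{KS} characterizes the possible words $\bm_\le := \min \cK_\le$ by means of the substitutions
\[
S := \{\tau_{j,k} \,:\, 0 \le j < k\}, \qquad \tau_{j,k}:\ 0 \mapsto 10^j,\ 1 \mapsto 10^k,
\]
and lists the sup-words below~$\bm_\le$.
Above~$\bm_\le$, the structure of $\cM_\le$ seems to be known only for particular orders.
In the unimodal case, the accumulation points form a Cantor set and the isolated points form period-doubling cascades; see \cite{BCIT} and the earlier work~\cite{AC}.
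Dimension and entropy are related in \cite{Urbanski,Nilsson} for the lexicographic order and in \cite{Tiozzo} for the unimodal order; the corresponding result for the classical spectra is due to Moreira~\cite{Moreira}.

Here we treat all of~$\cM_\le$, for all cylinder orders.
Section~\ref{s:acc} shows that $\cK_\le$ is a Cantor set.
The main result, Theorem~\ref{t:main} in Section~\ref{s:gaps}, extends the theorem of Kaneko and Steiner from the part below $\bm_\le$ to every gap of~$\cK_\le$, with a characterization of the possible upper ends of gaps.
In the same section, we determine all order types of~$\cM_\le$.
In Section~\ref{s:dim}, we prove that the dimension of an initial segment of $\cM_\le$ is an entropy, varies continuously, and becomes positive exactly after~$\bm_\le$.
By \cite[Proposition~7]{KS}, which rests on~\cite{AB}, the number with digits $\bm_\le$ in a Pisot or Salem base $\beta \ge 2$ is transcendental or in~$\mathbb{Q}(\beta)$.
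In Section~\ref{s:trans}, we allow every algebraic base and decide the alternative, also for all other gaps with infinitely many isolated points.
Examples and symmetric alphabets are discussed in Section~\ref{s:ex}.

\section{Accumulation points} \label{s:acc}
We write $\cM, \cK$ for $\cM_\le, \cK_\le$ when the order is clear.
Periodic always means purely periodic, and a word $p$ \emph{occurs at position $i$} in $\ba$ if $T^i\ba \in [p]$.

\begin{theorem} \label{t:cantor}
For each cylinder order, $\cK$ is a Cantor set that contains $\max \cM$ and all non-periodic elements of~$\cM$.
\end{theorem}

A \emph{border} of a finite word $w$ is a shorter word, possibly empty, that is both a prefix and a suffix of~$w$.
The \emph{root} of a non-empty word $w$ is the shortest $u$ such that $w$ is a prefix of~$u^\infty$.
It is primitive, and $w = ub$ with $b$ the longest border of~$w$.

We call $w$ \emph{admissible} if $[f] \le [p]$ whenever $f$ is a factor and $p$ is a prefix of $w$ with $|f| = |p|$.
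This depends only on the orders at proper prefixes of~$w$, and $\ba \in \cM$ if and only if all prefixes of $\ba$ are admissible.
For an admissible word $b = b_1 \cdots b_n$ and a letter~$c$,
\begin{equation} \label{e:border}
bc \ \mbox{is admissible if and only if} \ [sc] \le [b_1 \cdots b_{|s|+1}] \ \mbox{for all borders $s$ of $b$},
\end{equation}
because the inequality for any other proper suffix $s$ of $b$ is decided before the letter~$c$.
We say that $b$ is \emph{branching} if $bc$ is admissible for at least two letters~$c$.
For the lexicographic order, part~(a) of the next lemma is a classical property of prefixes of Lyndon words~\cite{Duval}.

\begin{lemma} \label{l:adm}
\textup{(a)} If $u$ is the root of an admissible word, then $u^\infty \in \cM$.

\textup{(b)} If $b$ is a prefix and $bc$ is a factor of $\ba \in \cM$, $c \in A$, then $bc$ is admissible, and $\ba \in [bc]$ or $[bc] < \ba$.
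\end{lemma}

\begin{proof}
Let $w = ub$ be admissible with root~$u$, and let $c$ be the letter following the prefix $w$ in~$u^\infty$.
Then $bc$ is a prefix of~$w$.
Each border $s$ of $w$ is a suffix of~$b$, so $sc$ is a factor of~$w$, and $wc$ is admissible by~\eqref{e:border}.
Since $wc$ has root~$u$, we obtain (a) by induction.
Part~(b) follows from \eqref{e:border} and the definition of~$\cM$.
\end{proof}

In particular, the admissible words are exactly the prefixes of sup-words, and an element of $\cM$ lies in $\cK$ if and only if it has infinitely many branching prefixes.

Consider now two words $u,v$ with $uv \ne vu$.
Write $u^\infty \in [wc]$ and $v^\infty \in [wd]$ with distinct letters $c,d$, and let $\varphi$ be the morphism $0 \mapsto u$, $1 \mapsto v$.
As $uw$ starts with $wc$ and $vw$ starts with~$wd$, the word $\varphi(x)w$ starts with $w$ for all $x \in \{0,1\}^*$, thus
\begin{equation} \label{e:phi}
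\varphi([0]) \subseteq [uw] \subseteq [wc], \qquad \varphi([1]) \subseteq [vw] \subseteq [wd].
\end{equation}
Hence $\varphi$ is injective on $\{0,1\}^\infty$, and we get a cylinder order $\preceq$ on $\{0,1\}^\infty$ by setting $\by \preceq \by'$ if $\varphi(\by) \le \varphi(\by')$.
We call it the \emph{induced order}.
This renormalization is used in \cite[Proposition~4]{KS} for $\varphi \in S$, and it is analogous to tuning for unimodal maps.

\begin{lemma} \label{l:pair}
With this notation, assume that $u^\infty < v^\infty$ are in $\cM_\le$ and that $T^i v^\infty \notin [wd]$ for $0 < i < |v|$.
Let $\by \in \{0,1\}^\infty$.
Then every shift of $\varphi(\by)$ that starts strictly inside a block $u$ or $v$ is below~$[wd]$.
We have $\varphi(\by) \in \cM_\le$ if and only if $\by \in \cM_\preceq$.
For $\by \in [1]$, the word $\varphi(\by)$ is periodic if and only if $\by$ is periodic, and then $\varphi$ maps the primitive period of $\by$ to that of $\varphi(\by)$.
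\end{lemma}

\begin{proof}
Such a shift starts with $sw$, where $s$ is a non-empty proper suffix of $u$ or~$v$.
The word $sw$ is a prefix of some $T^i u^\infty$ or of some $T^i v^\infty$ with $0 < i < |v|$, and all these are below~$[wd]$.
Since $|sw| \ge |wd|$, we have $[sw] < [wd]$.
For $\by \in [1]$, it follows that only shifts by whole blocks can be $\ge \varphi(\by)$, which gives the other assertions.
For $\by \in [0]$, note that $[0] \prec [1]$ and so $\cM_\preceq \cap [0] = \{0^\infty\}$.
\end{proof}

\begin{lemma} \label{l:upper}
Let $wc$ and $wd$ be admissible, $c,d \in A$, with $[wc] < [wd]$.
Then their roots $u,v$ satisfy the assumptions of Lemma~\ref{l:pair}, and $[wd]$ contains at least two points of~$\cK$.
\end{lemma}

\begin{proof}
We have $u^\infty, v^\infty \in \cM$ by Lemma~\ref{l:adm}.
Since $v$ is a primitive prefix of~$wd$, the word $wd$ occurs in $v^\infty$ only at multiples of~$|v|$.
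The set $\cM_\preceq$ contains $10^\infty$, and it contains $110^\infty$ if $[10] \prec [11]$, and $101^\infty$ otherwise.
By Lemma~\ref{l:pair}, this gives two non-periodic words in $\cM \cap [wd]$.
They are in $\cK$ because periodic words are dense in $\cM$ by Lemma~\ref{l:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cantor}]
We have just seen that non-periodic sup-words are in~$\cK$, and $\cK \ne \emptyset$ because the empty word is branching.
Each $\ba \in \cK$ has arbitrarily long branching prefixes~$w$, and $[w]$ contains two points of $\cK$ by Lemma~\ref{l:upper}.
Hence $\cK$ is perfect.
Finally, we show for each admissible word~$p$ that
\begin{equation} \label{e:max}
\max(\cM \cap [p]) \in \cK \quad \mbox{if $\cM \cap [p]$ has more than one element}.
\end{equation}
Otherwise, this maximum has a longest branching prefix~$w$, with $|w| \ge |p|$.
It is then the only sup-word in the highest cylinder $[wd]$ that meets~$\cM$, contradicting Lemma~\ref{l:upper}.
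\end{proof}

\section{Gaps and isolated points} \label{s:gaps}
We call $\bm \in \cK$ a \emph{threshold} if it is not the limit of a strictly increasing sequence in~$\cK$, that is, if $\bm = \bm_\le$ or $\bm$ is the upper end of a gap of~$\cK$.
By Theorem~\ref{t:cantor}, the set of isolated points of $\cM$ is the disjoint union, over all thresholds~$\bm$, of the sets
\[
\cD(\bm) := \{\ba \in \cM \,:\, \ba < \bm,\ \mbox{there is no $\bb \in \cK$ with $\ba \le \bb < \bm$}\}.
\]
A \emph{cascade word} is the limit of a sequence of words $u_n \in A^*$ with $u_0u_1 \ne u_1u_0$ and
\begin{equation} \label{e:rec}
u_{n+1} = u_n\, u_{n-1}^{k_n}\, u_n^{j_n}, \qquad k_n \ge 1,\ j_n \ge 0 \qquad (n \ge 1).
\end{equation}
An infinite word is \emph{recurrent} if each of its prefixes occurs in it more than once.

\begin{theorem} \label{t:main}
A word $\bm \in A^\infty$ is a threshold for some cylinder order on $A^\infty$ if and only if it is a cascade word or it is not recurrent.

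If $\bm$ is a threshold of a cylinder order, then $\cD(\bm)$ is an empty, finite or infinite sequence $u_0^\infty < u_1^\infty < \cdots$, whose primitive periods $u_n$ satisfy \eqref{e:rec} as long as $u_{n+1}$ exists.
Moreover:
\begin{enumerate}
\item[(i)] if $\cD(\bm)$ is infinite, then $\bm = \lim_{n\to\infty} u_n$;
\item[(ii)] if $\cD(\bm)$ is finite, then $\bm$ is not recurrent;
\item[(iii)] if $\max \cD(\bm) = u_h^\infty$ with $h \ge 1$, then $\bm = u_h u_{h-1}^\infty$ or $\bm = u_h u_{h-1}^k u_h^\infty$ for some $k \ge 1$.
\end{enumerate}
\end{theorem}

To compare this with \cite{KS}, put $\sigma_n = \tau_{j_{n-1},j_{n-1}+k_n}$ with $j_0 = 0$, and let $\varphi$ map $0,1$ to $u_0,u_1$.
By induction, $\varphi\sigma_1\cdots\sigma_n$ maps $0$ to $u_n$ and $1$ to $u_nu_{n-1}^{k_n}$.
Moreover, $\tau_{j,k}$ is $\tau_{0,k-j}$ followed by $0 \mapsto 0$, $1 \mapsto 10^j$.
Thus the cascade words are exactly the images under injective morphisms of the $S$-adic words $\bsigma(1^\infty) := \lim_{n\to\infty} \sigma_1\cdots\sigma_n(1^\infty)$, $\bsigma = (\sigma_n)_{n\ge1} \in S^\infty$.
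If $[0] < [1]$ are the two lowest cylinders of length one, then $\cM$ starts with~$0^\infty$, followed by $10^\infty$ or some $(10^j)^\infty$; see Lemma~\ref{l:min} below.
For $\bm = \bm_\le$, we recover in this way the description of \cite[Theorem~3]{KS}.

\begin{lemma} \label{l:min}
Let $p$ be a non-empty admissible word and $\ba = \min(\cM \cap [p])$.

\textup{(a)} If $q$ is a common prefix of $\ba$ and $\bb \in \cM$ with $|q| \ge |p|$, then $T^i\bb \in [p]$ implies $T^i\bb \in [q]$.

\textup{(b)} Either $p$ occurs only once in~$\ba$, or $\ba = v^\infty$, where $|v|$ is the first positive position of $p$ in~$\ba$.
In the second case, $\cM \cap [vp] = \{\ba\}$, so $\ba$ is isolated.
\end{lemma}

\begin{proof}
If (a) fails, let $bc$ be the shortest prefix of $T^i\bb$ that is not a prefix of~$q$.
By Lemma~\ref{l:adm}(b), $bc$ is admissible and $[bc] < [q]$.
Since $[bc] \subseteq [p]$, this contradicts the minimality of~$\ba$.
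Applying (a) with $\bb = \ba$ and arbitrarily long~$q$, we see that $T^i\ba \in [p]$ implies $T^i\ba = \ba$.
Applying (a) with $q = vp$, we see that each $\bb \in \cM \cap [vp]$ has $T^{n|v|}\bb \in [vp]$ for all $n \ge 0$, thus $\bb = v^\infty$.
\end{proof}

The key step is that two consecutive isolated points open a window of~$\cM$ which is an exact copy of a binary spectrum.
This also tells us how to compute $k_n$ and~$j_n$.

\begin{proposition} \label{p:window}
Let $u,v$ be primitive words such that $u^\infty$ is an isolated point of $\cM_\le$ and $v^\infty$ is its successor in~$\cM_\le$.
With $w$, $\varphi$ and $\preceq$ as in Section~\ref{s:acc}, we have $[11] \prec [10]$ and
\[
\varphi(\cM_\preceq) = \{u^\infty\} \cup (\cM_\le \cap [vw]).
\]
Let $k \ge 1$ be minimal with $[10^k1] \prec [10^k0]$, and let $j \ge 0$ be minimal with $[10^k1^{j+1}0] \prec [10^k1^{j+2}]$.
The successor of $v^\infty$ in $\cM_\le$ is $vu^\infty$ if $k$ does not exist, and $vu^kv^\infty$ if $k$ exists but $j$ does not; these words are in~$\cK_\le$.
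Otherwise, the successor is the isolated point with primitive period $vu^kv^j$.
\end{proposition}

\begin{proof}
We have $u^\infty = \max(\cM \cap [wc])$ and $v^\infty = \min(\cM \cap [wd])$.
By~\eqref{e:max}, $\cM \cap [wc] = \{u^\infty\}$, so $u$ is the root of $wc$ by Lemma~\ref{l:adm}(a).
By Lemma~\ref{l:upper}, $[wc]$ is the lowest of the cylinders $[we]$, $e \in A$, that meet~$\cM$, and $[wd]$ is the next one.
Lemma~\ref{l:min}(b) shows that Lemma~\ref{l:pair} applies, which gives the inclusion~``$\subseteq$''.

Conversely, let $\bb \in \cM \cap [vw]$.
We claim that
\[
T^i\bb \in [w] \quad \mbox{implies} \quad T^i\bb \in [uw] \cup [vw].
\]
By Lemma~\ref{l:adm}(b), $T^i\bb$ lies in $[wc]$ or in~$[wd]$.
In the second case, $T^i\bb \in [vw]$ by Lemma~\ref{l:min}(a).
In the first case, suppose that $T^i\bb \notin [uw]$, and let $be$ be the shortest prefix of $T^i\bb$ that is not a prefix of~$uw$.
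Then $b$ is an admissible word that starts with~$wc$, has root~$u$, and is shorter than~$uw$.
Each border $s$ of $b$ therefore satisfies $|s| \le |b| - |u| < |w|$, so $b$ and $\bb$ have the same prefix of length $|s|+1$.
As $se$ is a factor of $\bb \in \cM$, the word $be$ is admissible by~\eqref{e:border}.
This contradicts $\cM \cap [wc] = \{u^\infty\}$ and proves the claim.
Applying the claim repeatedly gives $\bb \in \varphi([1])$, thus $\bb \in \varphi(\cM_\preceq)$ by Lemma~\ref{l:pair}.

Hence $\varphi$ is an order isomorphism from $\cM_\preceq \cap [1]$ onto the interval $\cM_\le \cap [vw]$ of~$\cM_\le$, whose minimum is $\varphi(1^\infty)$.
In particular, $1^\infty \prec 10^\infty$, i.e., $[11] \prec [10]$ and $\cM_\preceq \cap [11] = \{1^\infty\}$.
The successor of $v^\infty$ is thus $\varphi(\by)$ with $\by = \min(\cM_\preceq \cap [10])$.
All words $10^i1^l$ and $10^i1^l0$ with $i \ge 1$, $l \ge 0$, are admissible for~$\preceq$.
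Therefore, $\by = 10^\infty$ if $k$ does not exist, $\by = 10^k1^\infty$ if $j$ does not exist, and $\by \in [10^k1^{j+1}0]$ otherwise.
In the last case, Lemma~\ref{l:min}(b) with $p = 10$ shows that $\by = (10^k1^j)^\infty$ and that $\by$ is isolated, so $\varphi(\by)$ is isolated too.
The remaining assertions follow from Lemma~\ref{l:pair} and Theorem~\ref{t:cantor}.
\end{proof}

To realize a given cascade word $\bm$ as a threshold, we have to locate the occurrences of its prefixes.
For $n \ge 1$, let $\varphi_n$ map $0,1$ to $u_{n-1},u_n$, and let $\by^{(n)}$ be the cascade word with initial words $0,1$ and parameters $(k_i,j_i)_{i\ge n}$.
Then
\[
\bm = \varphi_n(\by^{(n)}), \qquad \by^{(n)} = \psi_n(\by^{(n+1)}), \quad \mbox{with} \quad \psi_n:\ 0 \mapsto 1,\ 1 \mapsto 10^{k_n}1^{j_n}.
\]
By \eqref{e:phi} and induction, we can write $u_{n-1}^\infty \in [w_nc_n]$ and $u_n^\infty \in [w_nd_n]$ with letters $c_n \ne d_n$, where
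\[
w_{n+1} = u_nw_n, \qquad c_{n+1} = d_n, \qquad d_{n+1} = c_n;
\]
cf.\ \cite[Lemma~5]{KS}.
The word $w_nd_n$ is a prefix of $\bm$ and $w_nc_n$ is a factor of~$\bm$, for all $n \ge 1$, so $\bm$ is not periodic.
Since $\bm$ is a concatenation of the words $u_n$ and $u_{n+1}$, which both start with~$u_n$, it is uniformly recurrent, i.e., each prefix occurs with bounded gaps.

We use the following case of \cite[Theorem~3.1]{BSTY}: for a non-erasing morphism $\varphi$ on $\{0,1\}$, a two-sided word that is not periodic has at most one decomposition into blocks $\varphi(0)$,~$\varphi(1)$.

\begin{lemma} \label{l:sync}
For all large~$n$, each occurrence of $w_nd_n$ in the cascade word $\bm$ extends to an occurrence of $w_{n+1}c_{n+1}$ or $w_{n+1}d_{n+1}$.
\end{lemma}

\begin{proof}
Let $B_n$ be the set of positions where a block $\varphi_n(1)$ starts in $\bm = \varphi_n(\by^{(n)})$.
By~\eqref{e:phi}, it suffices to show that $w_nd_n$ occurs only at positions in~$B_n$, for large~$n$.
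If $w_{n+1}d_{n+1} = u_nw_nc_n$ occurs at $i \in B_n$, then the block at $i$ is followed by a block $\varphi_n(0)$.
Since $10$ occurs in $\psi_n(\by^{(n+1)})$ only at the beginning of blocks $\psi_n(1)$, we get $i \in B_{n+1}$.
It is therefore enough to prove that long prefixes of $\bm$ occur only at positions in~$B_1$.

Suppose that this is false.
The positions of longer and longer prefixes outside $B_1$ tend to infinity, because $\bm$ is not periodic.
Passing to a limit, we obtain a two-sided word whose right half is~$\bm$, together with a decomposition into blocks $\varphi_1(0), \varphi_1(1)$ with two properties: all factors of the sequence of blocks are factors of~$\by^{(1)}$, and no block $\varphi_1(1)$ starts at position~$0$.
This decomposition and $\bm = \varphi_1(\by^{(1)})$ have a common cutting point at a position $\ge 0$.
Otherwise, a limit of shifts would be a two-sided word with two decompositions, and it is not periodic as $\bm$ is uniformly recurrent and not periodic.

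By injectivity of $\varphi_1$ on $\{0,1\}^\infty$, the decompositions agree from the first common cutting point on.
This point is not~$0$, and the two blocks that end there are different.
Thus, for some $r \ge 1$, the word $T^r\by^{(1)}$ is \emph{left special} in~$\by^{(1)}$, meaning that all prefixes of $0\,T^r\by^{(1)}$ and $1\,T^r\by^{(1)}$ are factors of~$\by^{(1)}$.

We show that this is impossible for all words $\by = \bsigma(1^\infty)$, $\bsigma \in S^\infty$.
Take a counterexample with minimal $r \ge 1$, and write $\by = \tau_{j,k}(\by')$, where $\by' = y'_1y'_2\cdots$ is of the same form and $y'_1 = 1$.
If $T^r\by$ starts with $0^i1$, then $10^i1$ and $0^{i+1}1$ are factors of~$\by$, thus $i = j$.
Hence $T^r\by = 0^j\tau_{j,k}(T^{r'}\by')$ with $r' \ge 1$ and
\[
r + j = |\tau_{j,k}(y'_1 \cdots y'_{r'})| \ge r' + k.
\]
Cutting $\by$ before each letter~$1$ shows that $T^{r'}\by'$ is left special in~$\by'$.
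As $r' < r$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\bm$ be a threshold.
Suppose that $\cD(\bm)$ contains a strictly decreasing sequence $(\ba_n)$.
Its limit $\ba$ is the largest element of $\cK$ below~$\bm$.
For large~$n$, the longest common prefix $w$ of $\ba$ and $\ba_n$ satisfies $[w] < \bm$.
By Lemma~\ref{l:upper}, the cylinder $[wd]$ containing $\ba_n$ meets $\cK$ strictly between $\ba$ and~$\bm$, which is impossible.
Thus $\cD(\bm)$ is well ordered.
Between two of its elements, $\cM$ has no accumulation point and hence only finitely many points.
So $\cD(\bm)$ is a sequence of consecutive elements of~$\cM$, which converges to $\bm$ if it is infinite.
These elements are periodic by Theorem~\ref{t:cantor}, and Proposition~\ref{p:window} gives \eqref{e:rec}, (i) and~(iii).
If $\cD(\bm)$ is finite, then $\bm = \min(\cM \cap [p])$ for some prefix $p$ of~$\bm$.
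Since $\bm$ is not isolated, (ii) follows from Lemma~\ref{l:min}(b).

Conversely, let $\bm$ be a cascade word or a word that is not recurrent.
Choose a cylinder order with the following property: for each prefix $b$ of $\bm$ and each letter $e$ with $\bm \notin [be]$, we have $[be] < \bm$ if and only if $be$ is a factor of~$\bm$.
Then $\bm \in \cM$, and $\bm \in \cK$ because it is not periodic.
If a prefix $p$ occurs only once in~$\bm$, then $\bm = \min\,[p]$, so $\bm$ is a threshold.

Let now $\bm$ be a cascade word and $n$ large.
By Lemma~\ref{l:sync}, the only cylinder $[be] < \bm$ with $b$ a prefix of $\bm$ and $|w_n| < |b| \le |w_{n+1}|$ is $Z_n := [w_{n+1}c_{n+1}] = [u_nw_nd_n]$.
In particular, $Z_n$ is an initial segment of $[w_nd_n]$.
For $\bb \in \cM \cap Z_n$, the relation $T^i\bb \in [w_nd_n]$ thus implies $T^i\bb \in Z_n$, and then $T^{i+|u_n|}\bb \in [w_nd_n]$.
Hence $\bb = u_n^\infty$, and $Z_n$ contains no point of~$\cK$.
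Every word below $\bm$ and close enough to $\bm$ lies in such a set~$Z_n$, so $\bm$ is a threshold.
\end{proof}

The restrictions on the order type of $\cM$ that we have found are the only ones.

\begin{theorem} \label{t:type}
Let $C \subset \mathbb{R}$ be compact, and let $C'$ be its set of accumulation points.
Then $C$ is order isomorphic to $\cM_\le$ for some cylinder order if and only if $C'$ is a Cantor set, $\min C \notin C'$, $\max C \in C'$, and no interval disjoint from $C'$ contains a strictly decreasing sequence of points of~$C$.
The order can then be chosen on $\{0,1\}^\infty$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems~\ref{t:cantor} and~\ref{t:main}, and since $\cM \cap [0] = \{0^\infty\}$ for the lowest cylinder~$[0]$.
Assume that they hold.
Let $x_1,x_2,\dots$ be the lower ends of the bounded gaps of~$C'$; each of them has a successor in~$C$.
A \emph{piece} is an interval of $C$ that is open and closed in $C$ and has its maximum in~$C'$.
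It meets $C'$ in a Cantor set, so it contains infinitely many~$x_i$.
An \emph{upper word} is a binary word $p = wd$ as in Lemma~\ref{l:upper}.
We construct the order step by step and attach a piece $J_p$ to each upper word, starting with $[0] < [1]$ and $J_1 = C \setminus \{\min C\}$.

Suppose that $J_p$ and the orders at the proper prefixes of $p = wd$ are defined, but no order at a word starting with~$p$.
With $u,v$ as in Lemma~\ref{l:upper}, set
\[
\ba_p = vu^\infty \quad \mbox{if}\ \min J_p \in C', \qquad \ba_p = (vu)^\infty \quad \mbox{otherwise}.
\]
Define the orders at the prefixes of $\ba_p$ of length $\ge |p|$ so that $\ba_p = \min\,[p]$.
However the order is completed, Lemma~\ref{l:pair} shows that $v^\infty$, $vu^\infty$ and $(vu)^\infty$ are sup-words.
The branching prefixes of $\ba_p$ of length $\ge |p|$ give upper words $p_1,p_2,\dots$ with $[p_1] > [p_2] > \cdots > \ba_p$, and these cylinders cover $(\cM \cap [p]) \setminus \{\ba_p\}$.
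In the first case there are infinitely many, as $\ba_p$ is not periodic.
In the second case there are finitely many by Lemma~\ref{l:min}(b), and at least two because $vw$ and $vuw$ are branching.
Divide $J_p \setminus \{\min J_p\}$ into the same number of pieces $J_{p_1} > J_{p_2} > \cdots$, by cutting immediately after some of the points~$x_i$, including the one of smallest index in $J_p \setminus \{\max J_p\}$.
In the first case this is possible since $\min J_p$ is the limit of a decreasing sequence of points~$x_i$.
Repeat this for all~$p_i$, and so on; the orders at non-admissible words are arbitrary.

Map $0^\infty$ to $\min C$ and $\ba_p$ to $\min J_p$.
The other sup-words correspond bijectively to the infinite nested chains of cylinders $[p]$ of upper words, and each other point of $C$ lies in the intersection of exactly one chain of pieces.
It remains to see that such an intersection $J$, which is a non-empty interval of~$C$, is a single point.
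Along the chain, the smallest index of a point $x_i \in J_p \setminus \{\max J_p\}$ strictly increases, so $J$ contains at most one point of~$C'$.
Suppose that $J$ contains an isolated point~$x$.
Then the late pieces of the chain do not contain the largest point of $C'$ below~$x$, if there is one.
Their minima thus belong to a fixed finite set, although they strictly increase, a contradiction.
We have therefore constructed an order isomorphism from $\cM$ to~$C$.
\end{proof}

\section{Hausdorff dimension} \label{s:dim}
For $\ba \in \cM$, let $H(\ba)$ be the topological entropy, with logarithms in base~$2$, of the subshift
\[
X_\ba := \{\bb \in A^\infty \,:\, T^n\bb \le \ba \ \mbox{for all}\ n \ge 0\}.
\]

\begin{theorem} \label{t:dim}
For each cylinder order and each $\ba \in \cM$, we have
\[
\dim_H \{\bb \in \cM \,:\, \bb \le \ba\} = H(\ba).
\]
The map $H: \cM \to [0,\log_2 \#A]$ is non-decreasing, continuous and surjective, and $H(\ba) > 0$ if and only if $\ba > \bm_\le$.
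\end{theorem}

The proof of the following lemma uses a graph of the kind introduced for $\beta$-shifts in~\cite{Hofbauer}.

\begin{lemma} \label{l:loops}
If $0 < \eta < H(\ba)$, then there are arbitrarily large $L$ and sets $W \subseteq A^L$ with $\#W \ge 2^{\eta L}$ and $W^\infty \subseteq X_\ba$.
\end{lemma}

\begin{proof}
The subshift $X_\ba$ is defined by forbidding the words $bc$, where $b$ is a prefix of~$\ba$, $c \in A$ and $[bc] > \ba$.
If $\ba = u^\infty$, then for each proper prefix $b$ of $u$ and each~$c$, the shortest forbidden word of the form $u^ibc$ is a suffix of all others.
So $X_\ba$ is of finite type, and we can take for $W$ a set of loops at one vertex of a graph presenting~$X_\ba$.

Assume now that $\ba = a_1a_2\cdots$ is not periodic.
Let $\lambda(x)$ be the length of the longest suffix of $x$ that is a prefix of~$\ba$.
Consider the graph on $\{0,1,2,\dots\}$ with an edge labelled $c$ from $n$ to $\lambda(a_1\cdots a_nc)$ whenever $a_1\cdots a_nc$ has no forbidden suffix.
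The words $x$ without forbidden factor are the labels of the paths starting at~$0$, and the path labelled $x$ ends at~$\lambda(x)$.

Let $\rho$ be the length of the root of $a_1\cdots a_N$, and fix $N$ so large that $\log_2(\rho+1) < \eta\rho$.
Let $x$ be the label of a path of length $L$ that starts at $N$ and visits only vertices $\ge N$.
Let $P \subseteq \{0,\dots,L\}$ be the set of the numbers $|x'| - \lambda(x')$, where $x'$ runs through the prefixes of $a_1\cdots a_Nx$ of length $\ge N$; these numbers are non-decreasing in~$|x'|$.
Cutting $a_1\cdots a_Nx$ at the positions in $P$ gives prefixes of~$\ba$, so $P$ determines~$x$.
The word $a_1\cdots a_N$ occurs at all these positions, so they differ by at least~$\rho$.
Hence there are at most $(\rho+1)^{L/\rho+1} = O(2^{\eta L})$ such paths.

Cut an arbitrary path starting at $0$ at its last visits to $0,1,\dots,N{-}1$.
It consists of at most $N$ loops at these vertices, joined by the edges $n \to n{+}1$, and possibly a final path of the type just counted.
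If each vertex $n < N$ had $O(2^{\eta L})$ loops of length~$L$, we would get $H(\ba) \le \eta$.
So some vertex has at least $2^{\eta L}$ loops of length $L$ for infinitely many~$L$, and their labels form a suitable set~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
The set $E := \{\bb \in \cM : \bb \le \ba\}$ is contained in~$X_\ba$, thus $\dim_H E \le H(\ba)$.
Assume that $H(\ba) > 0$, and take $W$ from Lemma~\ref{l:loops} with $L$ large.
Let $\bs = s_1s_2\cdots$ be the maximum of the subshift $Y = \bigcup_{0\le i<L} T^i(W^\infty) \subseteq X_\ba$.
Remove from $W$ the words $s_{i+1}\cdots s_{i+L}$, $0 \le i < L$, to obtain a set~$V$.
The subshift $\bigcup_{0\le i<L} T^i(V^\infty)$ does not contain~$\bs$, so its maximum $\bs' \in \cM$ satisfies $\bs' < \bs \le \ba$.
Choose a prefix $q$ of $\bs$ with $[q] > \bs'$ and $qW^\infty \subseteq Y$.
For $\bb \in V^\infty$, the largest shift of $q\bb$ is one of the first $|q|$ shifts, and it belongs to~$E$.
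Thus $V^\infty \subseteq \bigcup_{i=1}^{|q|} T^i(E)$.
Since $T$ is Lipschitz, both $\dim_H E$ and $H(\bs')$ are at least
\[
\dim_H V^\infty \ge \log_2(2^{\eta L} - L)/L.
\]
Letting $L \to \infty$ and $\eta \to H(\ba)$ gives $\dim_H E = H(\ba)$ and
\begin{equation} \label{e:left}
H(\ba) = \sup\{H(\bb) \,:\, \bb \in \cM,\ \bb < \ba\}.
\end{equation}

The map $H$ is clearly non-decreasing.
If $\ba_n$ decreases to~$\ba$, then $X_\ba = \bigcap_n X_{\ba_n}$, so $H(\ba_n) \to H(\ba)$ by upper semicontinuity of the entropy.
With \eqref{e:left}, this proves continuity.
We have $H(\min\cM) = 0$ and $H(\max\cM) = \log_2\#A$.
For $0 < \eta \le \log_2\#A$, the smallest $\ba$ with $H(\ba) \ge \eta$ satisfies $H(\ba) = \eta$ by~\eqref{e:left}.

Finally, $H(\bm_\le) = 0$ because $\cD(\bm_\le)$ is countable.
If $\ba > \bm_\le$, then $\bm_\le$ has a branching prefix $w$ with $[w] < \ba$.
Lemmas~\ref{l:pair} and~\ref{l:upper} give words $u,v$ with $uv \ne vu$ and $\{uv,vu\}^\infty \subseteq X_\ba$, thus $H(\ba) > 0$.
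\end{proof}

\section{Transcendence} \label{s:trans}
For $A \subset \mathbb{C}$ and $|\beta| > 1$, put $\pi_\beta(a_1a_2\cdots) := \sum_{n\ge1} a_n\beta^{-n}$.
Results on these numbers for arbitrary algebraic $\beta$ are known for automatic words \cite{AF}, for Sturmian words \cite{LvdP,BL,LOW}, and for Pisot and unimodular $S$-adic words under hypotheses related to pure discrete spectrum \cite{KLOSW,SS}.
The substitutions in $S$ are in general neither unimodular nor of Pisot type, but no condition on them is needed here.

\begin{theorem} \label{t:trans}
Let $A$ consist of algebraic numbers, let $\beta$ be algebraic with $|\beta| > 1$, and let $\bm$ be a cascade word with initial words $u_0,u_1$.
If $\pi_\beta(u_0^\infty) = \pi_\beta(u_1^\infty)$, then $\pi_\beta(\bm)$ equals this number.
Otherwise, $\pi_\beta(\bm)$ is transcendental.

In particular, for each cylinder order on~$A^\infty$, the number $\pi_\beta(\bm_\le)$ is transcendental unless $\bm_\le$ is eventually periodic.
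\end{theorem}

The first case occurs, for example, when $u_0 = 100$, $u_1 = 011$ and $\beta$ is the golden ratio.
The proof uses Mahler's method with a varying sequence of transformations, an idea due to Loxton and van der Poorten~\cite{LvdP}.
For $\by = y_1y_2\cdots \in \{0,1\}^\infty$, let
\[
F_\by(X,Y) := \sum_{i \,:\, y_i = 0} X^{|y_1\cdots y_{i-1}|_0}\, Y^{|y_1\cdots y_{i-1}|_1},
\]
where $|x|_a$ counts the letters $a$ in~$x$.
The next lemma is an elementary case of a result of B\'ezivin~\cite{Bezivin}.

\begin{lemma} \label{l:function}
Let $\by$ be uniformly recurrent and not periodic, let $a,b$ be positive integers and $\gamma_0,\gamma_1 \in \mathbb{C} \setminus \{0\}$.
Then $F_\by(\gamma_0t^a,\gamma_1t^b)$ is transcendental over~$\mathbb{C}(t)$, and $F_\by(X,Y)$ is transcendental over $\mathbb{C}(X,Y)$.
\end{lemma}

\begin{proof}
Write $F_\by(\gamma_0t^a,\gamma_1t^b) = \sum_m f_mt^m$.
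Consecutive non-zero coefficients $f_m,f_{m'}$ satisfy $m' - m = a + b\nu$ and $f_{m'}/f_m = \gamma_0\gamma_1^\nu$, where $\nu$ is the number of letters $1$ between two consecutive zeros of~$\by$, and $\nu$ is bounded.
If the series is algebraic, then $\sum_{i=0}^r P_i(m)f_{m+i} = 0$ for all large~$m$, with polynomials $P_i$ and $P_r \ne 0$ \cite[Section~6.4]{Stanley}.
We may assume that $r$ exceeds all differences $m' - m$.
For large~$m$, the vector $(f_m,\dots,f_{m+r})$ is non-zero and spans one of finitely many lines, each of which occurs for infinitely many~$m$.
Hence the polynomial $\sum_i P_i(x)f_{m+i}$ vanishes identically for all large~$m$.
Choosing $x$ with $P_r(x) \ne 0$ gives a recurrence with constant coefficients, so each line determines the next one.
Therefore the support of $(f_m)$ is eventually periodic, and so is~$\by$, a contradiction.

An algebraic equation for $F_\by(X,Y)$, divided by the highest possible power of $X-Y$, would give one for $F_\by(t,t)$.
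\end{proof}

We write $\hgt$ for the absolute logarithmic Weil height.
We use its standard estimates for sums, products and values of polynomials, as well as Liouville's inequality $\log|\gamma| \ge -[K:\mathbb{Q}]\hgt(\gamma)$ for $\gamma \ne 0$ in a number field~$K$; see \cite[Chapter~3]{Waldschmidt}.

\begin{proof}[Proof of Theorem~\ref{t:trans}]
Put $z = 1/\beta$, $\ell_n = |u_n|$, $g_n = \pi_\beta(u_n^\infty)$, $X_n = z^{\ell_{n-1}}$ and $Y_n = z^{\ell_n}$.
A block $u_m$ at position $i$ contributes $(z^i - z^{i+\ell_m})g_m$ to the value of a word, and the factors $z^i - z^{i+\ell_m}$ of all blocks add up to~$1$.
Hence, for all $\by \in \{0,1\}^\infty$,
\begin{equation} \label{e:value}
\pi_\beta(\varphi_n(\by)) = g_n + \Delta_n F_\by(X_n,Y_n), \quad \mbox{with} \quad \Delta_n = (1-X_n)(g_{n-1}-g_n).
\end{equation}
For $n = 1$, this settles the case $g_0 = g_1$.
Assume that $g_0 \ne g_1$.
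Taking $\by = (10^{k_n}1^{j_n})^\infty$ gives
\[
g_{n+1} - g_n = \Delta_n\, \frac{Y_n(1-X_n^{k_n})}{(1-X_n)(1-Y_{n+1})},
\]
thus $\Delta_n \ne 0$ for all~$n$.
Suppose that $\xi = \pi_\beta(\bm)$ is algebraic, and let $K = \mathbb{Q}(\beta,\xi,A)$.
Since $\hgt(g_n) = O(\ell_n)$, the numbers
\[
\theta_n := F_{\by^{(n)}}(X_n,Y_n) = (\xi - g_n)/\Delta_n \in K
\]
satisfy $\hgt(\theta_n) = O(\ell_n)$.

\smallskip
We first show that $k_n$ and $j_n$ are bounded.
The word $\by^{(n)}$ starts with $10^{k_n}1^{j_n+1}$ and has infinitely many zeros, and $\theta_n$ is a sum of powers of $z$ whose exponents differ by at least~$\ell_{n-1}$.
As $n \to \infty$, we thus have
\[
\theta_n - \frac{Y_n(1-X_n^{k_n})}{1-X_n} = z^{e_n}(1+o(1)), \qquad \theta_n - \frac{Y_n}{1-X_n} = -Y_nX_n^{k_n}(1+o(1)),
\]
with $e_n \ge k_n\ell_{n-1} + (j_n+2)\ell_n$.
The second number is non-zero and has height $O(\ell_n)$, so Liouville's inequality gives $k_n\ell_{n-1} = O(\ell_n)$.
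Then the first number also has height $O(\ell_n)$, and we get $j_n = O(1)$.
By~\eqref{e:rec}, this implies $\ell_{n+1} = O(\ell_n)$, and therefore $k_n = O(\ell_n/\ell_{n-1}) = O(1)$.

\smallskip
Consequently, there is an infinite set $\cN$ of integers $n \ge 2$ along which the sequences $(k_{n+i},j_{n+i})_{i\ge0}$ converge.
Then $\by^{(n)}$ converges to a cascade word~$\by$.
From now on, $n \to \infty$ in~$\cN$.
If $|p\ell_{n-1} + q\ell_n| \to \infty$ for all non-zero $(p,q) \in \mathbb{Z}^2$, we set
\[
r = 2, \quad \bs_n = (\ell_{n-1},\ell_n), \quad G_n = F_{\by^{(n)}}, \quad G = F_\by.
\]
Otherwise, after shrinking~$\cN$, the points $(\ell_{n-1},\ell_n)$ lie on a rational line.
They can then be written as $(a'+as_n, b'+bs_n)$ with fixed positive integers $a,b,a',b'$ and integers $s_n \to \infty$, and we set
\[
r = 1, \quad \bs_n = s_n, \quad G_n(t) = F_{\by^{(n)}}(z^{a'}t^a,z^{b'}t^b), \quad G(t) = F_\by(z^{a'}t^a,z^{b'}t^b).
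\]
In both cases, $G_n$ and $G$ are power series over $K$ in $r$ variables~$\bt$.
Their coefficients have modulus at most~$1$, and each coefficient of $G_n$ is eventually equal to that of~$G$.
By Lemma~\ref{l:function}, $G$ is transcendental over $\mathbb{C}(\bt)$.
For large~$n$, the entries of $\bs_n$ lie in $[\kappa\ell_n,\ell_n]$ for a constant $\kappa > 0$, and $|\mathbf{i}\cdot\bs_n| \to \infty$ for all non-zero $\mathbf{i} \in \mathbb{Z}^r$.
The point $\bt_n$ whose entries are $z$ raised to the entries of $\bs_n$ satisfies $G_n(\bt_n) = \theta_n$.

\smallskip
Let $D$ be a positive integer.
Since $(D^2+1)^{r+1} > D^{3r}$, there is a non-zero polynomial $R \in K[\bt,Z]$ of degree at most $D^2$ in each variable such that $E = R(\bt,G(\bt))$ has no term of total degree less than~$D^3$.
As $G$ is transcendental, $E$ has a non-zero term, say of total degree~$m$.
Fix an integer $L > \max(m,m/\kappa)$.
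The series $E_n = R(\bt,G_n(\bt))$ are uniformly bounded on the polydisc of radius $1/2$.
By Cauchy's estimates, their terms of degree $\ge L$ contribute $O(|z|^{L\kappa\ell_n}) = o(|z|^{m\ell_n})$ to $E_n(\bt_n)$.
For large~$n$, their terms of degree less than $L$ are those of~$E$.
At~$\bt_n$, these are fixed constants times powers $z^{\mathbf{i}\cdot\bs_n}$, and the differences between the exponents tend to infinity in absolute value.
The non-zero term with the smallest exponent, which lies in $[D^3\kappa\ell_n, m\ell_n]$, therefore dominates the sum of all other terms.
Hence, for large~$n$,
\[
E_n(\bt_n) \ne 0 \quad \mbox{and} \quad \log|E_n(\bt_n)| \le -D^3\kappa\ell_n\log|\beta| + O_D(1).
\]
On the other hand, $E_n(\bt_n) = R(\bt_n,\theta_n) \in K$ has height at most $\kappa'D^2\ell_n + O_D(1)$, with $\kappa'$ independent of $D$ and~$n$.
For large~$D$, this contradicts Liouville's inequality.
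Thus $\xi$ is transcendental.

\smallskip
Finally, if $\bm_\le$ is not eventually periodic, then Theorem~\ref{t:main} and the remarks following it show that $\bm_\le$ is a cascade word with $u_0 = c$ and $u_1 = dc^j$, for distinct letters $c,d$.
Here $g_1 - g_0 = (d-c)z/(1-z^{j+1}) \ne 0$.
\end{proof}

\section{Examples} \label{s:ex}
\subsection{Lexicographic order}
Every periodic sup-word $u^\infty \ne 0^\infty$ is the limit of the sup-words $u^n0^\infty$.
So $0^\infty$ is the only isolated point, and $\cD(\bm) = \emptyset$ for all thresholds $\bm \ne 10^\infty$.

\subsection{Alternating and unimodal orders}
Let $\chi: \{0,1\}^* \to \{\pm1\}$ be a morphism, and let $[w0] < [w1]$ if and only if $\chi(w) = 1$.
This includes the alternating lexicographic order, with $\chi(0) = \chi(1) = -1$, and the unimodal order, with $\chi(0) = 1$, $\chi(1) = -1$.
The order induced by $\varphi$ in Proposition~\ref{p:window} is given in the same way by $\chi \circ \varphi$.
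The proposition yields $\chi(v) = -1$ and $j = 0$, with $k = 1$ if $\chi(u) = 1$ and $k = 2$ otherwise.
Thus $\cD(\bm)$ is infinite as soon as it has two elements, and $u_{n+1} = u_nu_{n-1}^2$ for all $n \ge 2$.
For the unimodal order, these are the period-doubling cascades.
For the alternating order, one of the gaps above $\bm_\le$ contains the isolated points
\[
(101)^\infty < (1011000)^\infty < (1011000101101)^\infty < \cdots.
\]

\subsection{Substitutions that are not of Pisot type}
The parameters $k_n = k$, $j_n = 0$, with $u_0 = 0$, $u_1 = 1$, give the fixed point of~$\tau_{0,k}$.
For $k \ge 3$, both eigenvalues $(1\pm\sqrt{1+4k})/2$ of this substitution lie outside the unit disc.
By Theorem~\ref{t:trans}, the fixed point gives a transcendental number in every algebraic base $\beta$ with $|\beta| > 1$.

\subsection{Symmetric alphabets}
Let $\le$ be a cylinder order on $\{0,\pm1\}^\infty$ with $[0] < [1]$ that is consistent in the sense of \cite[Section~5]{KS}, i.e., $[w0]$ always lies between $[w(-1)]$ and~$[w1]$.
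The set $\cM^{\mathrm{abs}}_\le$ studied there consists of $0^\infty$ and the words $\ba \in [1]$ such that $\pm T^n\ba \le \ba$ whenever $\pm T^n\ba \in [1]$.
For signs $\epsilon_n$ with $\epsilon_1 = 1$, put
\[
\Gamma(\epsilon_10^{i_1}\epsilon_20^{i_2}\cdots) := 10^{2i_1+\delta_1}\,10^{2i_2+\delta_2}\cdots, \qquad \delta_n = |\epsilon_{n+1}-\epsilon_n|/2,
\]
where a final block $\epsilon_n0^\infty$ is mapped to $10^\infty$.
This is a bijection from the ternary cylinder $[1]$ onto the binary one, and the words $\pm T^n\ba \in [1]$ correspond to the shifts of $\Gamma(\ba)$ in~$[1]$.
The preimage of a cylinder is a cylinder or a set $[w0] \cup [w\epsilon]$, which is an interval by consistency.
Hence $\Gamma$ transports $\le$ to a binary cylinder order~$\preceq$, which we extend with $[0] \prec [1]$, and $\cM^{\mathrm{abs}}_\le$ is order isomorphic to~$\cM_\preceq$.
Theorems~\ref{t:cantor} and~\ref{t:main} thus describe, through~$\Gamma$, all isolated points and gaps of the symmetric spectrum.
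The transcendence question for aperiodic sequences of signs at the end of \cite{KS} is not settled by our results.

\end{document}
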